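\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\D}{\mathcal D}

\title{Computing constrained pseudotriangulations in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every set of pairwise non-crossing free bitangent line segments of $n$ disjoint convex bodies, known only through their chirotope, can be completed into a pseudotriangulation in $O(n\log n)$ time and linear space. Habert and Pocchiola obtained this bound when only a bounded number of prescribed segments can follow one another along a pseudotriangle, and asked whether this restriction can be lifted. Our algorithm also recognizes the sets that admit no completion. Its running time is optimal.

\medskip\noindent
{\bf Keywords.} Constrained pseudotriangulations, convex bodies, chirotopes, topological planes, double pseudolines, geometric predicates.
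\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result of the paper}
This paper is about extending a prescribed set of bitangent line segments to a pseudotriangulation, when the only geometric information available concerns triples of bodies. The input is a family $\D$ of $n\geq2$ pairwise disjoint convex bodies of an oriented topological plane on $\mathbb R^2$, for instance the Euclidean or the hyperbolic plane. We keep the conventions of Habert and Pocchiola~\cite{HP}. In particular, the boundary of a body contains no line segment and has a unique tangent at each point.

\subsubsection{Chirotopes.}
Two bodies have four common tangents, their \emph{bitangents}. A directed bitangent is left-left, left-right, right-left or right-right according to the sides on which the two bodies lie. Its contact points cut it into three parts, and the middle one is a \emph{bitangent line segment}. The \emph{chirotope} of $\D$ records, for each bitangent and each third body, which sides and which parts of the bitangent the body meets. The family is \emph{presented by its chirotope} if each of these entries can be read in constant time. Equivalently, the circular order of three bitangents around a common body can be read in constant time~\cite[Section~3]{HP}. The model offers no coordinates, no slopes, and no general way to locate the endpoint of one bitangent line segment with respect to another.

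\subsubsection{Pseudotriangulations.}
A curve is \emph{free} if it avoids the interiors of the bodies. A \emph{set of constraints} is a set of free bitangent line segments, no two of which cross. A \emph{pseudotriangulation} is a maximal set of constraints. It has $3n-3$ elements, among them the \emph{boundary segments}, which lie on the boundary of the convex hull $C$ of $\D$. It divides the free part of $C$ into $2n-2$ pseudotriangles~\cite{PV1,HP}.

\begin{theorem}\label{main}
Given $n$ pairwise disjoint convex bodies presented by their chirotope, and an arbitrary set $K$ of their bitangent line segments, one can compute a pseudotriangulation containing $K$, or report that there is none, deterministically in $O(n\log n)$ time and linear space. The time bound is optimal.
\end{theorem}

Theorem~1.1 of~\cite{HP} gives the same bounds when $K$ is promised to be a set of constraints and the input is \emph{well-constrained}. This means that, in every completion of $K$, only $O(1)$ elements of $K$ appear consecutively on the boundary of a pseudotriangle. Removing this hypothesis is the first open problem of~\cite[Section~4]{HP}.

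\begin{example}
Place $n-1$ small disks along a convex curve, and one more disk from which they are all visible on the outer side of the curve. Let $K$ consist of the bitangent line segments that join consecutive disks on that side. Some completion has all $n-2$ constraints on one side of a pseudotriangle, so these inputs are not well-constrained.
\end{example}

\subsection{Previous work}\label{previous}
In the Euclidean plane, Pocchiola and Vegter~\cite{PV2} compute a pseudotriangulation in $O(n\log n)$ time by a rotational sweep. As explained in~\cite[Section~1.2]{HP}, that method compares slopes, and with constraints it also locates their endpoints with respect to bitangents. Angelier and Pocchiola~\cite{AP} developed the theory of visibility complexes with constraints. The algorithm of~\cite{HP} builds on that theory and needs only the chirotope. We know of no later progress on its hypothesis. For point sets, algorithms restricted to the chirotope are studied in~\cite{Kn,AMP,FP}.

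We use the following published results. Theorem numbers in~\cite{HP} are those of the arXiv version.
\begin{enumerate}
\item[(R1)] \cite[Theorem~1.1]{HP} Without constraints, a pseudotriangulation and its boundary segments can be computed from the chirotope in $O(n\log n)$ time and linear space.
\item[(R2)] \cite[Theorem~1.3 and Section~3.2]{HP} Take a family with no tritangent, an \emph{arbitrary} set of constraints, and a body $Z$ on the boundary of the convex hull. Sweep the hull by half-lines issued tangentially from $Z$, with $Z$ on their left, starting at a boundary segment. Cut free space along the maximal free segments of these half-lines that are tangent to the other bodies. This decomposition (the \emph{cross-section}), with the pieces of boundary on which the cuts end, can be computed from the chirotope in $O(n\log n)$ time and linear space.
\item[(R3)] \cite{LR}, \cite[Appendix~A]{HP} The curves of tangents to the bodies form an arrangement of double pseudolines in the space of lines. This \emph{dual arrangement} and the chirotope determine each other. Every arrangement of double pseudolines is isomorphic to the dual arrangement of a family in some topological plane, and the family can be taken to satisfy the conventions above~\cite[Section~1.1]{HP}.
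\item[(R4)] \cite{PP}, \cite[Theorem~B.2]{HP} Taking the curves of tangents to the pseudotriangles is a bijection from the pseudotriangulations onto the arrangements of pseudolines with contact points that cover the dual arrangement minus its first level. The first level is the curve of tangents to $C$.
\item[(R5)] \cite[Theorem~B.1]{HP} Every chirotope can be replaced, at constant cost per query, by a chirotope with no tritangent and with the same pseudotriangulations.
\end{enumerate}
By (R5), we assume from now on that there is no tritangent.

\subsection{Outline of our algorithm}
The algorithm has three steps.

\subsubsection{Choosing a sweep direction.}
We first add a virtual body, the \emph{pole}, whose tangents serve as horizontal lines.

\begin{theorem}\label{pole}
After a preprocessing in $O(n\log n)$ time and linear space, one can read in constant time the chirotope of a family $\D'\cup\{Z\}$ with no tritangent, such that $\D'$ has the chirotope of $\D$ and some line separates $Z$ from all the bodies of $\D'$.
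\end{theorem}

The construction is related to the pseudo-verticals of Felsner and Pilz~\cite{FP}.

\subsubsection{Closing the extreme points.}
From the bottom point of each body we draw a convex curve upward and to the right, until it meets an obstacle tangentially. These curves are analogues of the horizon trees of~\cite{EG,PV2}. We compute them by a Graham scan~\cite{Gr} in which tangents are found by binary search, as in~\cite{Pr}.

The difficulty is that the chirotope describes whole bodies, whereas a chain of constraints exposes only short arcs of them, and the hidden parts may protrude far beyond the chain. The main new ingredient is a test that is monotone along a chain whenever the tangent sought is free (Theorem~\ref{search}). We run the search for every arc, and show that its other answers do no harm. The scan also shortens certain arcs at a bitangent, a device suggested by the cutting of the plane along tangents in~\cite[Section~2.3]{HP}. No branched covering is needed in this step.

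\subsubsection{Splitting the pseudoquadrangles.}
After four symmetric rounds of the second step, every face has three or four cusps. The same test finds a diagonal in each face with four cusps.

\subsection{Organization of the paper}
Section~\ref{geometry} develops the geometry, and Section~\ref{algorithm} gives the algorithm and its analysis. Section~\ref{conclusion} lists what remains open. The two arguments that take place in the dual arrangement, the construction of the pole and a criterion for recognizing pseudotriangulations, are in the appendices.

\section{Visibility along a sweep direction}\label{geometry}
Pseudotriangulations depend only on the chirotope, by (R3) and (R4). So by Theorem~\ref{pole} we may assume that the plane of $\D$ contains a pole $Z$, separated from $C$ by a line. The pole is not counted among the bodies.

\subsection{Heights}
The sweeping half-lines of (R2) partition $C$ into segments, the \emph{horizontals}. We parametrize them counterclockwise by a \emph{height} $y$ and picture $Z$ far to the left. All points considered lie in $C$. A non-horizontal line meets each horizontal at most once, and we direct it upward. Points, curves and bodies are compared from left to right at a common height. A point is compared with a line by the side on which it lies.

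A line $\ell$ is \emph{left of} a line $\ell'$ at a given height if every point of that height weakly left of $\ell$ is strictly left of $\ell'$. This relation is transitive. We use two elementary facts.
\begin{enumerate}
\item[(F1)] The heights at which $\ell$ fails to be left of $\ell'$ form an interval. Indeed, the points weakly left of $\ell$ and weakly right of $\ell'$ form a convex set.
\item[(F2)] A body stays on the same side of a free monotone curve, or of another body, at all the heights they share. This follows from connectedness.
\end{enumerate}

Each body has a \emph{bottom} point and a \emph{top} point, its \emph{extreme points}. They cut its boundary into a left side and a right side, which we traverse counterclockwise: the right side upward and the left side downward. The tangents at extreme points are bitangents with $Z$. Hence the $2n$ extreme points have distinct heights, and no bitangent of $\D$ is horizontal. For the same reason, the following take constant time:
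\begin{itemize}
\item comparing the heights of two extreme points;
\item finding the upward direction of a bitangent;
\item comparing two contact points of bitangents on one side of a body;
\item finding the left-to-right order of two bodies that share a height (test the other body against the tangent at the higher bottom point).
\end{itemize}

We cannot in general compare the endpoints of a constraint with a given height. The next observation is our substitute.

\begin{theorem}\label{marker}
Let a left-left bitangent line segment go up from $u\in B$ to $u'\in B'$. One can find in constant time an extreme point whose height lies between $y(u)$ and $y(u')$. We call this height the \emph{marker} of the segment.
\end{theorem}
\begin{proof}
If $B'$ reaches down to $y(u)$, it is left of $B$ there. If $B$ reaches up to $y(u')$, it is left of $B'$ there. So by (F2), the bottom of $B'$ works when $B$ is left of $B'$, and the top of $B$ works when $B'$ is left of $B$. Both work when the bodies share no height.
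\end{proof}

\subsection{Walls and trapezoids}
Let $K$ be a set of constraints containing the boundary segments. Cutting the free part of $C$ along $K$ gives the \emph{faces}. Each endpoint of a constraint creates one cusp. The cusps and extreme points cut the boundaries of the faces into monotone curves, the \emph{walls}.

A \emph{left wall} has its face on its right. It consists of arcs of right sides of bodies, joined by left-left constraints, and it may begin or end with a constraint at a cusp. A \emph{right wall} is the mirror image of this. The walls have total size $O(n)$, and are obtained by sorting the contact points around each body.

Apart from the lowest and highest points of $C$, each extreme point lies inside a horizontal segment that crosses its face from a left wall to a right wall. This segment is its \emph{window}, and the point divides it into two halves. The $2n-2$ windows cut the faces into \emph{trapezoids}. The top side of a trapezoid is a cusp, the window of a bottom point, or half the window of a top point, and symmetrically for its bottom side. By (R2), the trapezoids and their walls can be computed in $O(n\log n)$ time and linear space.

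A bottom point is \emph{closed on the right} if the trapezoid above the right half of its window ends at a cusp. This property persists when constraints are added: the new trapezoid lies in the old one, which contains no other extreme point. Being closed on the left is defined in the same way. For top points we use the trapezoids below the window.

\subsection{Hooks}
A \emph{hook} is a curve formed by an \emph{ascending branch} shaped like a left wall, followed by a \emph{descending branch} shaped like a right wall and traversed downward. The branches share their highest point and the tangent there. Either branch may be empty. The segments of a hook are bitangent line segments, but they need not be free.

\begin{theorem}\label{order}
Let $u$ precede $u'$ on a hook, with non-horizontal tangents $\ell$ and $\ell'$. If the hook contains an arc of positive length between $u$ and $u'$, then $\ell$ is left of $\ell'$ at all heights up to $\min(y(u),y(u'))$. Otherwise $\ell=\ell'$.
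\end{theorem}
\begin{proof}
Suppose first that $u$ and $u'$ lie on one arc. Each of them lies strictly on the body's side of the tangent at the other. So $\ell$ is left of $\ell'$ at the lower of the two heights and is not at the higher one, and (F1) applies. In general, no point of the hook between $u$ and $u'$ is lower than both, and the tangent does not change along a segment. The claim follows by transitivity.
\end{proof}

In particular, \emph{a point of a hook lies weakly left of the tangent at every later point that is not lower}. Applying this also to mirror images, a curve shaped like a left wall lies weakly left of all its tangents, and a right wall lies weakly right of all its tangents.

The \emph{tail} of a non-extreme boundary point of a body is the open half-line that goes down from it along the tangent. For $u$ on a side of a body $B$, let $E(u)$ be the union of the tails of the points of that side up to and including $u$. Let $F(u)$ be the union of the tails of the points of that side after $u$.

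\begin{theorem}\label{tails}
Let $u$ be a non-extreme point of the boundary of $B$, with tangent $w$.
\begin{enumerate}
\item A point of $F(u)$ that is not higher than $u$ is strictly right of $w$. If $F(u)$ has a point higher than $u$, then $u$ is on the right side of $B$ and that point is strictly right of $B$. If $u$ is on the right side, the points of $E(u)$ are lower than $u$ and weakly left of $w$.
\item Let $p\notin B$ be lower than $u$. If $B$ reaches the height of $p$, assume that $p$ is right or left of $B$ according as $u$ is on the right or left side of $B$. If $p$ is strictly right of $w$, then $p\in F(u)$. If $p$ is weakly left of $w$ and $u$ is on the right side, then $p\in E(u)$.
\item If $u$ is on the right side, and $p$ is strictly right of $B$, lower than its top and not lower than $u$, then $p\in F(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{order} applied to a side of $B$. For (2) and (3), move the contact point along the part of the side that is higher than $p$. At the beginning of this part, $p$ is right of the tangent, except perhaps in the case of a left side, where we start from $u$. At its end, $p$ is left of the tangent. So $p$ lies on a tail. In (2), the position of $p$ with respect to $w$ tells whether this happens after $u$ or not. In (3), it happens above $p$, hence after $u$.
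\end{proof}

The tangents to $B$ whose backward part meets another body $A$ form a circular interval, bounded by two bitangents of $A$ and $B$. So if $u$ is the contact point of a known bitangent, we can decide in constant time whether $A$ meets $E(u)$, and whether it meets $F(u)$. The body $B$ itself meets neither.

\begin{theorem}\label{search}
Let $Y$ be a hook with arcs $b_1,b_2,\ldots$ in this order, and let $u_m$ be the last point of $b_m$. Let $t$ be a free bitangent line segment going up from a point $p$ of a body $A$ to a point $p^*$ of $b_i$. Assume that the descending branch of $Y$ and the part of $Y$ after $p^*$ are free.
\begin{enumerate}
\item[(a)] Suppose that $A$ lies on the left of $t$. Suppose also that, for each ascending $b_m$ with $m<i$, either $p$ is lower than $u_m$, or $p$ is strictly right of the body of $b_m$ and lower than its top. Then $A$ meets $F(u_m)$ if and only if $m<i$.
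\item[(b)] Suppose that $A$ lies on the right of $t$, that $b_i$ is ascending, and that $p$ is lower than the ascending branch. Then, for ascending $b_m$, the body $A$ misses $E(u_m)$ if and only if $m<i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be the monotone curve that starts with $t$ and then follows $Y$ upward from $p^*$ to the highest point of $Y$. It is free. By (F2), $A$ lies on its left in case (a) and on its right in case (b). Write $u=u_m$, let $B$ be the body of $b_m$, and let $w$ be the tangent at $u$.

\emph{Case (a), $m<i$.} If $p$ is not lower than $u$, then $b_m$ is ascending, and $p\in F(u)$ by Theorem~\ref{tails}(3). So let $p$ be lower than $u$. The line of $t$ is not $w$, since otherwise $t$ would be the segment of $Y$ that follows $u$, and $p=u$. By Theorem~\ref{order}, $p$ is strictly right of $w$. If $b_m$ is ascending, $B$ is weakly left of $w$, so $p$ is right of $B$ whenever $B$ reaches its height. If $b_m$ is descending, $B$ touches $\Gamma$ from the right. Then $B\neq A$, and $p$ is left of $B$ whenever $B$ reaches its height. In both cases $p\in F(u)$ by Theorem~\ref{tails}(2).

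\emph{Case (a), $m\geq i$.} Suppose that $g\in A\cap F(u)$, and first that $g$ is not higher than $u$. By Theorem~\ref{tails}(1), $g$ is strictly right of $w$. If $y(g)\leq y(p^*)$, this contradicts Theorem~\ref{order}, because $A$ is weakly left of the line of $t$. Otherwise $b_i$ is ascending, and the point of $\Gamma$ at the height of $g$ does not come after $u$ on $Y$. That point is weakly left of $w$, and $g$ is weakly left of it, again a contradiction.

Now let $g$ be higher than $u$. Then $b_m$ is ascending, $u\in\Gamma$, and $g$ is strictly right of $B$. Since $A$ also contains the lower point $p$, it reaches the height of $u$, where it is right of $B$ by (F2). But $A$ lies on the left of $\Gamma$.

\emph{Case (b).} If $m<i$, then $w$ is left of the line of $t$ at all heights up to $y(u)$. So $E(u)$ is strictly left of that line and misses $A$. If $m\geq i$, then $p$ is weakly left of $w$ by Theorem~\ref{order}. Moreover $B$ touches $\Gamma$ from the left, so $B\ne A$, and $p$ is right of $B$ whenever $B$ reaches its height. By Theorem~\ref{tails}(2), $p\in E(u)$.
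\end{proof}

\subsection{Histograms}\label{histograms}
Fix a right wall $R$. Let $\sigma_0,\ldots,\sigma_k$ be, from top to bottom, the trapezoids whose right wall is $R$. Their union $H$ is the \emph{histogram} of $R$. Let $L_j$ be the left wall of $\sigma_j$. The common side of $\sigma_{j-1}$ and $\sigma_j$ is the right half of the window of an extreme point $q_j$. If $q_j$ is a bottom point, $L_{j-1}$ starts at $q_j$. If it is a top point, $L_j$ ends at $q_j$.

The interior of $H$ is connected and meets each horizontal in an interval. Hence a wall or body that touches $H$ from the left stays weakly left of $H$ at all the heights they share.

\begin{theorem}\label{curves}
For each bottom point $q=q_j$ there is a curve $\gamma_q\subset H$ from $q$ to a point $e$ of $R$ with the following properties. Its arcs lie on the left boundary of $H$, and $\gamma_q$ followed by the part of $R$ below $e$ is a hook $Y_q$. The segments of all these curves, over all right walls, form with $K$ a set of constraints, for which every bottom point that has a window is closed on the right.
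\end{theorem}
\begin{proof}
Slide a point $s$ up the wall from $q$, and consider the \emph{chord} that runs forward from $s$, along the tangent, to $R$. Initially it is the right half of the window, which lies in $H$ and meets $R$ transversally. The chord turns counterclockwise, and keeps these two properties until it touches the left boundary of $H$ at a further point or becomes tangent to $R$. One of these events occurs by the time $s$ reaches the end of its arc or the top of its trapezoid.

The only corners of $H$ are convex, so a contact with the left boundary is a tangency. In the first event we therefore append a bitangent line segment to the curve, and resume on the higher arc that it reaches. In the second event we append the chord, which may be reduced to a cusp, and stop. This defines $\gamma_q$. The region between $\gamma_q$ and $R$ lies in $H$. Once the segments of $\gamma_q$ are added, it is a trapezoid that ends at the cusp $e$, so $q$ is closed on the right.

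The new segments run inside their histograms. So they cross neither $K$ nor the segments drawn for another wall. Suppose that a segment $t'$ of $\gamma_{q'}$ crosses a segment $t$ of $\gamma_q$, where $q'$ is higher than $q$ in the same histogram. The lower end of $t'$ is on the left boundary of $H$, hence weakly left of $\gamma_q$ and of the line of $t$. So above the crossing, $\gamma_q$ is strictly left of the line of $t'$. Thus $t'$ enters the region between $\gamma_q$ and $R$, and can only end by being tangent to $R$. Then $e\in R$ is weakly right of the line of $t'$, although $e\in\gamma_q$. This is a contradiction.
\end{proof}

\section{Our algorithm and its complexity analysis}\label{algorithm}

\subsection{Closing algorithm}
We compute the curves $\gamma_q$ by scanning each histogram from top to bottom. The notation is that of Section~\ref{histograms}.

\subsubsection{Entries.}
The markers of Theorem~\ref{marker} divide the heights into consecutive intervals, one for each arc of a given left wall. The first and last intervals are unbounded. For $0\leq j<k$, we list the arcs of $L_j$ whose interval meets the range of heights of $\sigma_j$, counting the height of a top cusp as $+\infty$. Every arc of $L_j$ that meets $\sigma_j$ is listed. The trapezoids along a left wall have non-overlapping ranges. So the lists of all histograms have total length $O(n)$, and binary search finds them in $O(n\log n)$ time.

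If $q_{j+1}$ is the top point of a body $O$, we shorten each arc listed for $\sigma_j$. We discard the arc unless the top of its body is higher than $q_{j+1}$. Otherwise we keep the points $s$ for which $O$ meets $E(s)$. They form a final portion of the arc, found in constant time.

The nonempty arcs that remain are the \emph{entries} of $\sigma_j$. We process the entries of $\sigma_0,\sigma_1,\ldots,\sigma_{k-1}$ in turn, each list from top to bottom. Note that an entry may extend above or below its trapezoid.

\begin{theorem}\label{entries}
Each arc of $\gamma_q$ that lies on the left side of $\sigma_j$ is contained in an entry of $\sigma_j$.
\end{theorem}
\begin{proof}
Only the shortening needs checking. Let $q_{j+1}$ be a top point, and let $s$ be a point of the arc, on a body $B$. The curve $\gamma_q$ comes from below and passes weakly right of $q_{j+1}$. Hence $q_{j+1}$ is lower than $s$, and weakly left of the tangent at $s$. Also $B$ is weakly left of $L_j$, which passes strictly left of $q_{j+1}$. So $q_{j+1}\in E(s)$ by Theorem~\ref{tails}(2).
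\end{proof}

\subsubsection{The scan.}
We maintain a hook $Y$, stored as a stack in an array with its first arc on top. Initially its descending branch is $R$. If $R$ ends at its top with a constraint, then $L_0$ ends with an arc at the same cusp. If this arc gives an entry, we take that entry as the ascending branch and regard it as processed. In all other cases the ascending branch is initially empty.

An entry $x$ on a body $A$ is processed as follows.
\begin{enumerate}
\item Search for the first arc $b_m$ of $Y$ such that $A$ misses $F(u_m)$, by a binary search that behaves as if this test were monotone. If no arc is returned, or if $b_m$ lies on $A$, do nothing more.
\item Let $v$ be the bitangent line segment from $A$ to the body of $b_m$ that has $A$ on its left, and has the second body on its left or right according as $b_m$ is ascending or descending.
\item If $v$ goes upward from a point $s\in x$ to a point $s'\in b_m$, and is not already a segment of $Y$, then \emph{push} $v$. That is, replace the part of $Y$ before $s'$ by the part of $x$ up to $s$, followed by $v$.
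\end{enumerate}
This takes $O(\log n)$ time. Whatever the search returns, $Y$ remains a hook whose descending branch is part of $R$.

\begin{theorem}\label{correct}
If $q=q_l$ is a bottom point, then $Y=Y_q$ after the entries of $\sigma_{l-1}$ have been processed.
\end{theorem}
\begin{proof}
We use induction on $l$. We first describe the pushes made so far. Let $v$, from $s$ to $s'$, be pushed for an entry of $\sigma_j$ on a body $B$, where $j<l$.

\medskip\noindent
\emph{Claim 1. The point $s$ is not higher than $\sigma_j$.}

This is clear if $L_j$ ends at the top of $\sigma_j$. It is also clear if $j=0$, because $s$ is lower than $s'$, which is not higher than $R$. In the remaining case $q_j$ is a bottom point. It suffices to treat the first push for $\sigma_j$, as later ones come from lower arcs of $L_j$. At that moment $Y=Y_{q_j}$ by induction.

Suppose that $y(s)\geq y(q_j)$. The point of $\gamma_{q_j}$ at the height of $s$ precedes $s'$ and is lower, so it is weakly left of $s$. But $s\in L_j$ is weakly left of $H$. Hence $s\in\gamma_{q_j}$, and the line of $v$ is tangent to $Y$ at both $s$ and $s'$. By Theorem~\ref{order}, $v$ is already a segment of $Y$, so it is not pushed.

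\medskip\noindent
\emph{Claim 2. If $s$ is lower than $\sigma_j$, then $q_{j+1}$ is the top point of a body $O$. At all heights from $y(s)$ to $y(q_{j+1})$, the body $O$ is present and lies strictly right of both $B$ and the line of $v$.}

If $q_{j+1}$ were a bottom point, $L_j$ would start there. So it is a top point and the entry was shortened. The body $B$ extends above $q_{j+1}$, and $O$ has a point in $E(s)$. This point is lower than $s$ and weakly left of the line of $v$. So $O$ reaches the height of $s$. It is right of $L_j$ at $q_{j+1}$, hence strictly right of $s$ and of $B$, by (F2). It follows that $O$ meets the line of $v$ below $s$. As $O$ is convex and $s\notin O$, it does not meet that line above $s$. This proves the claim.

\medskip
In the situation of Claim~2 we call the push \emph{low}. The \emph{witness} of a push is the point $g=q_{j+1}$ if the push is low, and $g=s$ otherwise. In both cases $g$ is a point of a body on the left side or bottom side of $\sigma_j$. It lies on the left boundary of $H$ and weakly right of the line of $v$.

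Now consider the segments of $\gamma_q$ from top to bottom. Let $t$ be one of them, going up from $p$ to $p^*$. By Theorem~\ref{entries}, $p$ lies on an entry $x$. Consider the period that ends just before $x$ is processed. It begins when the entry containing $p^*$ has been processed, or at the start of the scan if $t$ ends on $R$. Assume that at the beginning of this period $Y$ ends with the part of $Y_q$ from $p^*$ on. For the highest segment, this holds by the choice of the initial hook.

\medskip\noindent
\emph{Claim 3. Every push in this period ends strictly before $p^*$ on $Y$.}

Take the first push $v$ for which this fails, so that $s'$ lies on $Y_q$ at or after $p^*$. Let $g$ be its witness. The entry $x$ is processed later than that of $v$. So $p$ lies in a lower trapezoid, or on a lower arc of the same wall in the same trapezoid. The second case cannot occur for a low push. Hence $y(p)<y(g)$.

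Next, $g$ is lower than both $p^*$ and $s'$. If $p^*$ is on an ascending arc, it is higher than $g$ by the order of the entries, and so is $s'$ if it is on the ascending branch. If $s'$ is on $R$, it is higher than $s$. For a low push it is also higher than $q_{j+1}$, since by Claim~2 the body $O$ lies between the line of $v$ and $R$ up to that height. Finally, if $p^*$ is on the descending branch, then so is $s'$, and $y(p^*)\geq y(s')$.

By Theorem~\ref{order}, $g$ is therefore weakly right of $t$. But $t\subset H$, and $g$ is on the left boundary of $H$. So $g$ is an interior point of $t$. This is impossible, because $t$ is free and there is no tritangent. The claim follows.

\medskip
When $x$ is processed, $Y$ thus still ends with the part of $Y_q$ from $p^*$ on, and this part is free. We check the remaining hypothesis of Theorem~\ref{search}(a). Let $u$ be the last point of an ascending arc of $Y$, on a body $B$. Then $u$ is the top cusp of $H$ or the start of an earlier push. Unless that push was low, $p$ is lower than $u$ by the order of the entries. Suppose that it was low, for $\sigma_j$, and that $y(p)\geq y(u)$. Then $p$ lies in a lower trapezoid, so $y(p)<y(q_{j+1})$. By Claim~2, $B$ is strictly left of $O$ at the height of $p$, and $O$ is weakly left of $H$. So $p$ is strictly right of $B$, and lower than its top.

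By Theorem~\ref{search}(a), the binary search returns the arc containing $p^*$, and step~(2) produces $t$. The segment $t$ is not part of $R$, and by Claim~3 it has not been pushed. So it is pushed now. Afterwards $Y$ ends with the part of $Y_q$ from the beginning of the arc of $\gamma_q$ through $p$. This is the assumption needed for the next lower segment. The last entry of $\sigma_{l-1}$ starts at $q$, so in the end $Y=Y_q$.
\end{proof}

\begin{theorem}\label{closing}
Any set of constraints that contains the boundary segments can be enlarged, in $O(n\log n)$ time and linear space, so that every extreme point that has a window is closed on both sides.
\end{theorem}
\begin{proof}
Compute the trapezoids by (R2), and scan all the histograms. There are $O(n)$ entries and the right walls have $O(n)$ arcs, so this takes $O(n\log n)$ time. Whenever an entry starting at a bottom point $q_l$ has been processed, report the segments of the ascending branch, stopping at the first one already reported. The segments after that one have not changed since, so none is missed, and reporting costs $O(n)$ in total. By Theorems~\ref{curves} and~\ref{correct}, adding the reported segments closes the bottom points on the right.

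Repeat this three times, recomputing the trapezoids each time, with left and right exchanged, with up and down exchanged, and with both exchanged. Points that are closed remain closed.
\end{proof}

\subsection{Pseudoquadrangle algorithm}
Let $K$ be as in the conclusion of Theorem~\ref{closing}. Every face has a window. Otherwise it would be a single trapezoid with two cusps, and both its walls would lie on the tangent at a cusp.

Consider a bottom point $q$ with a window. The two trapezoids above the window end at cusps. The trapezoid below the window cannot rest on the window of another bottom point, since that point is closed. So it rests on a cusp, or on the window of a top point $q'$. In the latter case, the two trapezoids below $q'$ end at cusps. The same argument applies to top points. Hence every face is a disk, with either one window and three cusps, or two windows and four cusps.

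Take a face with four cusps, and let $q$ and $q'$ be as above. Let $L$ and $R$ be the left and right walls of the trapezoid between the two windows. Let $U$ be the left wall that starts at $q$, and $V$ the right wall that ends at $q'$. Then $U$ followed by $R$ is a hook $Y$. The curve $X$ formed by $V$, traversed downward, followed by $L$, is the image of a hook under a half turn. Along the boundary of the face, $X$ lies between $q'$ and $q$, and $Y$ lies between $q$ and $q'$.

\begin{theorem}\label{diagonal}
If the boundary of the face has $m$ arcs, one can find in $O(m\log m)$ time a bitangent line segment, not in $K$, with one endpoint on an arc of $X$ and the other on an arc of $Y$.
\end{theorem}
\begin{proof}
Slide a point along $X$ from $q'$, and follow the chord that runs forward along the tangent to $R$, as in the proof of Theorem~\ref{curves}. It starts as the right half of the window of $q'$. By Theorem~\ref{order}, applied after a half turn, it does not cross $X$. It stays in the face until it touches $U$ or becomes tangent to $R$. Until then it cannot pass left of $q$, so this happens before the sliding point reaches the height of $q$. We obtain a free bitangent line segment $t$ that crosses the face, and so is not in $K$. It goes up from a point $p$ of an arc of $X$, lower than $q$, to a point $p^*$ of an arc of $Y$, higher than $q'$.

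There are three cases.
\begin{itemize}
\item If $p\in L$, Theorem~\ref{search}(a) locates $p^*$ on $Y$ by binary search, given the arc containing $p$.
\item If $p\in V$ and $p^*\in U$, Theorem~\ref{search}(b) does the same on $U$.
\item If $p\in V$ and $p^*\in R$, Theorem~\ref{search}(a), applied after a half turn, locates $p$ on $X$, given the arc containing $p^*$.
\end{itemize}
We run the corresponding search for every arc of $L$, $V$ and $R$. Each search yields at most one pair of arcs. We test in constant time whether the upward bitangent line segment of the matching type has its endpoints on these arcs and is not in $K$. At least one search succeeds, and we return any successful answer.
\end{proof}

We have not shown that the segment returned is free. This will follow from a counting argument.

\subsection{Proof of the main result}
Let $S$ be any set of bitangent line segments. Their endpoints cut the boundaries of the bodies into arcs. From an arc, go counterclockwise to its end, cross the segment of $S$ found there, and continue with the arc that starts at its other endpoint. The cycles of this permutation of the arcs are the \emph{circuits} of $S$. If $S$ is a set of constraints containing the boundary segments, the circuits are $\partial C$ and the boundary components of the faces. The following criterion is proved in Appendix~\ref{recognition}.

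\begin{theorem}\label{certificate}
Suppose that $|S|=3n-3$, that $\partial C$ is a circuit of $S$, and that every other circuit contains exactly one extreme point. Then $S$ is a pseudotriangulation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $K$ is a set of constraints. Add the boundary segments, found by (R1); they cross no free bitangent line segment. Construct the pole, and apply Theorem~\ref{closing}. Call the resulting set $K'$, and let $f_3$ and $f_4$ be the numbers of its faces with three and four cusps. Counting windows and cusps gives
\[
f_3+2f_4=2n-2,\qquad 3f_3+4f_4=2|K'|,
\]
whence $|K'|+f_4=3n-3$.

Let $S$ be obtained from $K'$ by adding the segment of Theorem~\ref{diagonal} in each face with four cusps. This segment splits the circuit of the face into two circuits, one containing $q$ and the other containing $q'$. By Theorem~\ref{certificate}, $S$ is a pseudotriangulation, and it contains $K$. The total cost is $O(n\log n)$ time and linear space.

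Now let $K$ be arbitrary. If it has more than $3n-3$ elements, reject it. Otherwise run the algorithm above, and reject if it makes an illegal operation or exceeds the time or space that it needs on valid inputs. If it returns a set $S$, test whether $K\subseteq S$ and whether the hypotheses of Theorem~\ref{certificate} hold. This takes $O(n\log n)$ time, by sorting the contact points and extreme points around each body. A set of constraints is always accepted, and every accepted output is a pseudotriangulation containing $K$.

Optimality follows from the usual sorting argument. Take $K=\emptyset$ and $n$ small disks in convex position, indexed in an arbitrary circular order. The pairs of disks joined by a pseudotriangulation form an outerplanar graph containing the cycle of the convex hull. This is its only Hamiltonian cycle. So at least $(n-1)!/2$ different outputs are needed. As a query has a bounded number of possible answers, some input requires $\Omega(n\log n)$ queries.
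\end{proof}

\section{Conclusion and open problems}\label{conclusion}
The complexity of completing a set of bitangent line segments into a pseudotriangulation, from the chirotope alone, is $\Theta(n\log n)$, with no hypothesis on the set.

Two other results of~\cite{HP} assume a well-constrained input, and we have not removed the assumption from them. Can the greedy pseudotriangulation of a cross-section be computed in linear time for arbitrary constraints? The pseudotriangulation built here need not be greedy. Can a visibility complex of size $k$, with arbitrary constraints, be computed from the chirotope in $O(k+n\log n)$ time and linear working space? One may also ask for an analogue of Theorem~\ref{main} in branched coverings. There a free curve may cross a body in projection, so our use of (F2) would have to be replaced.

\appendix

\section{Adding a pole}
\begin{proof}[Proof of Theorem~\ref{pole}]
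By (R1), compute a pseudotriangulation, one of its boundary segments $\tau$, and the pseudotriangle $\Delta$ incident to $\tau$. Both endpoints of $\tau$ are cusps of $\Delta$, so $\tau$ is a side of $\Delta$. Picture $\tau$ at the bottom, and direct the tangents of $\Delta$ so that they enter $\Delta$ through $\tau$. As the contact point goes up the left side of $\Delta$ and then down its right side, the tangent turns counterclockwise. It starts as the line of $\tau$ with all bodies on its left, and ends as the same line with all bodies on its right.

These tangents form a path along edges of the dual arrangement. We move the path slightly off these edges, by pushing each tangent into $\Delta$, away from the body it touches. We then push its two ends into the face of the lines that miss $C$, and join them there. The result is a pseudoline $\delta$.

Along $\delta$, a body is on the left of the line, met by it, or on its right. We claim that its status only changes in this order.
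\begin{itemize}
\item Suppose that the tangent at an interior point of an arc of $\Delta$ touches a second body. Behind its contact point, the tangent runs in $\Delta$ and then outside $C$. So the second body is touched ahead, and the rotation carries it from left to right.
\item At a segment in the interior of a side of $\Delta$, both bodies lie on the same side of the line. We push away from both, and no status changes.
\item At the segment that ends at the upper cusp of $\Delta$, only the body touched farther ahead changes status. It goes from met to right if the segment is left-right, and from left to met if it is right-left.
\item At the beginning of the path, the body at the right end of $\tau$ goes from left to met. At its end, the body at the left end of $\tau$ goes from met to right.
\end{itemize}
This proves the claim. Consequently $\delta$ crosses each double pseudoline exactly twice.

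Each crossing lies next to a vertex of the original path, on a side of that vertex determined by the case above. For a given body, the two vertices are found by binary search among the segments of $\partial\Delta$, since its status is monotone and is given by the chirotope. The order of the $2n$ crossings along $\delta$ is given first by the arcs of $\Delta$, and then by the circular order around the body of each arc. All this takes $O(n\log n)$ time.

Let $\delta'$ be the boundary of a thin strip around $\delta$. It is a double pseudoline that crosses each old curve four times. One of the two arcs of $\delta$ lies in the disk side of that curve, and the other cuts its crosscap side into a disk. So each new pair of curves is cellular, and we have a simple arrangement of $n+1$ double pseudolines. With the data computed above, the circular order of three vertices on any of its curves is available in constant time. By (R3), it is the dual arrangement of a family $\D'\cup\{Z\}$, where $\D'$ has the chirotope of $\D$.

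Finally, cross the strip by a short path inside the face of the lines that miss the convex hull of $\D'$. Along this path the line passes over $Z$ from one side to the other, and never meets that hull. So the line at one end of the path separates $Z$ from $\D'$.
\end{proof}

\section{Recognizing pseudotriangulations}\label{recognition}
\begin{proof}[Proof of Theorem~\ref{certificate}]
The tangents along a circuit form a closed curve in the dual arrangement. Together these curves cover each edge once. They touch at the vertices that belong to $S$, and cross at the other vertices. The circuit $\partial C$ gives the first level, and contains two extreme points. So there are $2n-2$ other circuits.

Extreme points correspond to crossings with the pseudoline $\delta$. Each of the $2n-2$ curves therefore crosses $\delta$ once, and is non-contractible in the projective plane that compactifies the space of lines. Hence any two of them cross. The number of vertices outside $S$ is
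\[
4\binom n2-(3n-3)=\binom{2n-2}{2}.
\]
So any two of the curves cross exactly once, and none crosses itself. Nor does one of them touch itself. It would then decompose into two closed curves that cross exactly once, and both would be non-contractible, whereas only one of them meets $\delta$.

The $2n-2$ curves thus form an arrangement of pseudolines with contact points, covering the dual arrangement minus its first level. By (R4), they are dual to the pseudotriangles of a pseudotriangulation $T$. At each element of $T$ one of the curves changes from one double pseudoline to another, so $T\subseteq S$. Both sets have $3n-3$ elements, and therefore $S=T$.
\end{proof}

\end{document}
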